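\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\en}{\mathcal{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title[A barrier proof of sharp rates for $\ell^p$-relaxation]{A barrier proof of the sharp convergence rates for $\ell^p$-relaxation on graphs with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In asynchronous $\ell^p$-relaxation, random interior vertices of a finite graph successively replace their values by the $p$-mean of the neighboring values, while the boundary values stay fixed. Gan, Peres and Zuo determined how the worst-case time to come within $\epsilon$ of the $p$-harmonic extension depends on the number $n$ of vertices and on the average degree. We give a short, self-contained proof of their theorem. For every $p\in(1,\infty)$, the upper bound comes from comparing the dynamics with a fixed function that exceeds its local $p$-means by a constant. The lower bounds come from two graphs built from paths and complete bipartite graphs. The proof also improves the factor $\log(n/\epsilon)$ for $p\ge2$ to $\log(1/\epsilon)$, and it allows $n$ to count only interior vertices.
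\end{abstract}
\maketitle

\section{Introduction}

Fix $1<p<\infty$ and a finite connected simple graph $G=(V,E)$ whose vertices are split into a nonempty interior $I$ and a nonempty boundary $B$. The {\bf energy} of a profile $f:V\to\R$ and its {\bf $p$-mean} around $v$ are
\[
\en_p(f):=\sum_{\{v,w\}\in E}|f(v)-f(w)|^p,
\qquad
m_v(f):=\operatorname*{argmin}_{y\in\R}\sum_{w\sim v}|f(w)-y|^p .
\]
Starting from $f_0:V\to[0,1]$, the \emph{$\ell^p$-relaxation dynamics} draw independent uniform vertices $v_1,v_2,\ldots$ from $I$ and set
\[
f_t(v_t)=m_{v_t}(f_{t-1}),\qquad f_t(v)=f_{t-1}(v)\quad\text{for }v\ne v_t .
\]
Let $h$ be the $p$-harmonic extension of $f_0|_B$, that is, the profile of least energy with these boundary values. The quantity of interest is the {\bf $\epsilon$-approximation time}
\[
\tau_p(\epsilon):=\min\{t\ge0:\|f_t-h\|_\infty\le\epsilon\}.
\]

\subsection{Sharp bounds using average degree}

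Write $D_G:=2|E|/|V|$. In the notation of Gan, Peres and Zuo~\cite{GPZ}, let
\[
\beta_p:=\max\Bigl\{\frac{2p}{p-1},3\Bigr\},
\qquad
\theta_p:=\begin{cases}\frac1{p-1}&p\le2,\\[2pt] \max\bigl\{\frac{3-p}{p-1},0\bigr\}&p>2,\end{cases}
\]
and define $F_*$ by
\[
F_*(n,p,D)^{-1}:=n^{\beta_p}(D/n)^{\theta_p}
=\begin{cases}n^2(nD)^{1/(p-1)}&p\le2,\\ n^3D^{\theta_p}&p>2.\end{cases}
\]

\begin{thm}\label{th:main}
For each $p\in(1,\infty)$ there are constants $C_p,c_p>0$ with the following properties. Suppose that $G$ has $n$ vertices and average degree $D$, and let $f_0:V\to[0,1]$ and $\epsilon\in(0,1/2]$.
\begin{itemize}
\item[{\bf(a)}] If $p<2$, then $\E[\tau_p(\epsilon)]\le C_pF_*(n,p,D)^{-1}\epsilon^{-\frac{2-p}{p-1}}$.
\item[{\bf(b)}] If $p\ge2$, then $\E[\tau_p(\epsilon)]\le C_pF_*(n,p,D)^{-1}\log(1/\epsilon)$.
\end{itemize}
Conversely, let $N\ge C_p$, $2\le D\le N$ and $\epsilon\in(0,1/2]$. Some connected graph with boundary, having $|V|\le N$ and $D_G\le D$, carries a profile $f_0:V\to[0,1]$ for which every update sequence in $I$ satisfies the following.
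\begin{itemize}
\item[{\bf(c)}] If $p<2$, then $\tau_p(\epsilon)\ge c_pF_*(N,p,D)^{-1}\epsilon^{-\frac{2-p}{p-1}}$.
\item[{\bf(d)}] If $p\ge2$, then $\tau_p(1/2)\ge c_pF_*(N,p,D)^{-1}$.
\end{itemize}
\end{thm}

This is the main theorem of~\cite{GPZ} (Theorem~1.3 there), except that their part (b) has $\log(n/\epsilon)$ in place of $\log(1/\epsilon)$. Whether the factor $\log n$ is needed was left open at the end of \cite[Section~5]{GPZ}. The degree-free bounds of order $n^{\beta_p}$ in \cite[Theorem~1.2]{GPZ} follow from $D\le n$ in (a) and (b), and from the choice $D=N$ in (c) and (d).

\begin{rem}\label{rem:interior}
Let $E(S)$ be the set of edges with both ends in $S$. The proof of (a) and (b) uses only the following properties of the numbers $n$ and $D$:
\begin{equation}\label{eq:nD}
|I|\le n,\qquad |E(I)|\le nD,\qquad 1\le D\le n .
\end{equation}
Taking $n=D=|I|$ shows that $F_*^{-1}$ can be replaced by $|I|^{\beta_p}$, however large the boundary is. For $p>2$ this exponent was conjectured in \cite[Question~6.2]{ANP}, and it was confirmed in~\cite{GPZ} when $|B|=O(|I|)$.
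\end{rem}

\subsection{Outline of the proof}

For $\delta>0$, a {\bf $\delta$-barrier} is a function $\phi\ge h$ such that
\begin{equation}\label{eq:barrier}
\phi=h\ \text{ on }B,\qquad \phi(v)=m_v(\phi)+\delta\ \text{ for all }v\in I .
\end{equation}
If all interior vertices were updated at once, a profile below $\phi+M$ would lie below $\phi$ after $\lceil M/\delta\rceil$ rounds. With random updates, waiting for every vertex in every round would lose a factor $\log|I|$. Our main observation avoids this loss: a suitable exponential of $f_t-\phi$ satisfies a \emph{linear} recursive inequality with deterministic coefficients, so one can simply take expectations. This step is the same for all $p$ and all graphs. What remains is to bound $\phi-h$, which involves no dynamics. We do so by summing \eqref{eq:barrier} over a level set of $\phi-h$.

The lower bounds use many vertices with identical neighborhoods. For $p\le2$, any $L$ consecutive updates miss at least half of $2L$ such vertices, and the missed vertices hold the profile up. For $p>2$, they force each update to dissipate energy at least proportional to the square of its displacement, and the Cauchy--Schwarz inequality then bounds the number of updates from below.

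\subsection{Background and history}

The dynamics without boundary were analyzed by Elboim, Peres and Peretz~\cite{EPP} for $p=2$, and for general $p$ by Amir, Nazarov and Peres~\cite{ANP}, who found the exponents $\beta_p$ and $\theta_p$. Gan~\cite{Gan} later obtained graph-dependent bounds in that setting from contraction of the energy.

With boundary, the only earlier proof we know is that of~\cite{GPZ}. After a reduction to superharmonic profiles, it follows a weighted $\ell^{p-1}$ quasi-norm of $f_t-h$ when $p<2$. When $p\ge2$ it follows the excess energy, using an $\ell^p$-Poincar\'e inequality and a Dirichlet eigenvalue bound. Its lower bound for $p<2$ tracks order statistics inside many cliques, and the lower bounds for $p\ge2$ and for $\epsilon>1/16$ are deduced from~\cite{ANP}. None of these steps is needed here.

We do keep two ideas from the upper bounds in~\cite{GPZ}, with full proofs. One is summation along a monotone path for $p<2$. The other is Lemma~\ref{lem:bottleneck}, which is the bottleneck estimate inside the proof of \cite[Lemma~3.8]{GPZ}. Perturbing a mean value equation as in \eqref{eq:barrier} is a familiar device; in tug-of-war it amounts to a running payoff~\cite{PSSW,AS}.

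Our first example takes its two-armed path and its use of time blocks from \cite[Section~4.3]{GPZ}, which builds on examples in~\cite{ANP}. We replace the cliques by one complete bipartite graph. Our second example is a pinned version of the accordion graph of~\cite{ANP}. Florescu, Peres and R\'acz \cite[Lemma~2.6]{FPR} used energy and the Cauchy--Schwarz inequality in a similar way for linear toppling moves.

\section{Preliminaries}

We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ depending only on $p$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Throughout,
\[
q:=p-1,\qquad U(x):=\operatorname{sgn}(x)|x|^q,\qquad \Delta_pf(v):=\sum_{w\sim v}U\bigl(f(w)-f(v)\bigr).
\]

\subsection{Basic properties of the \texorpdfstring{$p$}{p}-Laplacian}

The facts in this subsection are standard. The $p$-mean is characterized by
\begin{equation}\label{eq:mean}
\sum_{w\sim v}U\bigl(f(w)-m_v(f)\bigr)=0 .
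\end{equation}
Hence $m_v(f)$ is non-decreasing in $f$, and $m_v(af+b)=am_v(f)+b$ for $a,b\in\R$. It follows that $m_v$ is $1$-Lipschitz for the supremum norm. Also, $\Delta_pf(v)$ has the sign of $m_v(f)-f(v)$. We call $f$ {\bf superharmonic}, {\bf harmonic} or {\bf subharmonic} at $v$ when $\Delta_pf(v)$ is $\le0$, $=0$ or $\ge0$, respectively.

Among profiles with given boundary values, $\en_p$ is coercive and strictly convex, with partial derivatives $-p\Delta_pf(v)$. So $h$ exists, and it is the only such profile that is harmonic in $I$. It takes values in $[0,1]$, since truncation does not increase energy.

\begin{claim}\label{cl:compare}
The following hold for every update sequence.
\begin{itemize}
\item[{\bf(a)}] If $f_s\le\psi$ and $\psi$ is superharmonic at $v_{s+1},\ldots,v_t$, then $f_t\le\psi$. If $f_s\ge\psi$ and $\psi$ is subharmonic at these vertices, then $f_t\ge\psi$.
\item[{\bf(b)}] If $f_0$ is superharmonic in $I$, then so is every $f_t$, and $f_t\le f_{t-1}$.
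\end{itemize}
\end{claim}
\begin{proof}
Part (a) follows by induction from $m_{v_t}(f_{t-1})\le m_{v_t}(\psi)\le\psi(v_t)$, or from the reversed inequalities. In (b), an update at $v$ lowers $f(v)$ to $m_v(f)$, and this cannot raise any $p$-mean.
\end{proof}

\begin{claim}\label{cl:U}
Let $(a,b)$ be one of $(1,0)$, $(1,-1)$, $(-\frac12,-1)$. For all $x\in\R$ and $s>0$,
\begin{equation}\label{eq:U}
U(x+as)-U(x+bs)\asymp s(|x|+s)^{q-1}.
\end{equation}
Consequently, there is $K\ge2$, depending only on $p$, such that
\begin{equation}\label{eq:K}
U(x+r)-U(x)\le K^r\bigl(U(x+1)-U(x)\bigr)\qquad\text{for all }x,r\in\R .
\end{equation}
\end{claim}
\begin{proof}
By homogeneity, take $s=1$. The ratio of the two sides of \eqref{eq:U} is then positive and continuous in $x$, and it tends to $q(a-b)>0$ as $x\to\pm\infty$.

For $r\le0$ the left side of \eqref{eq:K} is non-positive, and for $0<r\le1$ it is at most $U(x+1)-U(x)$. For $r\ge1$, \eqref{eq:U} bounds the ratio of the two increments by $Cr^p$, which is at most $K^r$ if $K$ is large.
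\end{proof}

\subsection{Existence of barriers by Perron's method}

\begin{claim}\label{cl:exist}
A $\delta$-barrier exists for every $\delta>0$.
\end{claim}
\begin{proof}
Let $\psi$ minimize the coercive functional $\en_p(\psi)-p\sum_{v\in I}\psi(v)$ among functions vanishing on $B$. For $v\in I$ we have $\Delta_p\psi(v)=-1$, so $\psi(v)>m_v(\psi)$. Let $\mathcal T$ be the monotone continuous map that replaces $f(v)$ by $m_v(f)+\delta$ at all $v\in I$ at once. If $a$ and then $b$ are chosen large, $\bar\psi:=a\psi+b$ satisfies $\mathcal T\bar\psi\le\bar\psi$ and $h\le\bar\psi$. Since $\mathcal Th\ge h$, the iterates $\mathcal T^kh$ increase and stay below $\bar\psi$. Their limit is a $\delta$-barrier.
\end{proof}

\section{Convergence rates for \texorpdfstring{$1<p<\infty$}{1<p<infinity} with boundary}

Throughout this section, $n$ and $D$ satisfy \eqref{eq:nD} and $\phi$ is a $\delta$-barrier. Parts (a) and (b) of Theorem~\ref{th:main} follow from two propositions.

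\begin{prop}\label{prop:descent}
Suppose that $f_0\le h+M$ with $M\ge0$, and let $\sigma$ be the first time at which $f_t\le\phi+\delta$. Then
\[
\E[\sigma]\lesssim|I|\bigl(M/\delta+\log(2|I|)\bigr).
\]
\end{prop}

\begin{prop}\label{prop:height}
The height of the barrier above $h$ is bounded as follows.
\begin{itemize}
\item[{\bf(a)}] If $p\le2$ and $n^pD\delta^q$ is at most a sufficiently small constant depending on $p$, then $\|\phi-h\|_\infty\lesssim n^pD\delta^q$.
\item[{\bf(b)}] If $p>2$, then $\|\phi-h\|_\infty\lesssim n^2D^{\theta_p}\delta$.
\end{itemize}
\end{prop}

\subsection{Estimate of the time to reach the barrier}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
The range of $f_0$ plays no role here, so we rescale and assume $\delta=2$. Put $u_t:=f_t-\phi$. For $v\in I$ and $w\sim v$, define the deterministic numbers
\[
b_{vw}:=\phi(w)-\phi(v)+1,\qquad c_{vw}:=U(b_{vw}+1)-U(b_{vw})>0,
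\]
and let $P(v,w):=c_{vw}/\sum_{z\sim v}c_{vz}$.

Suppose that $v_t=v$, and write $r_w:=u_{t-1}(w)-u_t(v)-1$. Equation \eqref{eq:mean}, applied to $\phi$ and to $f_{t-1}$, says that
\[
\sum_{w\sim v}U(b_{vw}+1)=0=\sum_{w\sim v}U(b_{vw}+r_w).
\]
Subtracting $\sum_wU(b_{vw})$ and using \eqref{eq:K} gives $\sum_wc_{vw}\le\sum_wc_{vw}K^{r_w}$. Equivalently,
\[
K^{u_t(v)}\le\frac1K\sum_{w\sim v}P(v,w)K^{u_{t-1}(w)} .
\]
Let $Y_t:=\max\{K^{u_t}-1,0\}$, which vanishes on $B$. As $K\ge2$, we obtain
\[
Y_t(v)\le\frac12\sum_{w\sim v}P(v,w)Y_{t-1}(w)\qquad\text{whenever }v_t=v .
\]
Since $v_t$ is uniform in $I$ and independent of $Y_{t-1}$, it follows that
\[
\max_v\E[Y_t(v)]\le\Bigl(1-\frac1{2|I|}\Bigr)\max_v\E[Y_{t-1}(v)] .
\]
Initially $Y_0\le K^M$. If $\sigma>t$, then $Y_t(v)\ge1$ for some $v\in I$. Therefore
\[
\Pr(\sigma>t)\le\min\bigl\{1,\ |I|K^Me^{-t/(2|I|)}\bigr\},
\]
and summing over $t\ge0$ yields $\E[\sigma]\le1+2|I|(1+\log|I|+M\log K)$.
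\end{proof}

\subsection{An identity for cuts}

Put $g:=\phi-h\ge0$. For an oriented edge $e=(v,w)$, write
\[
x_e:=\phi(v)-\phi(w),\qquad y_e:=g(v)-g(w).
\]
For $S\subseteq I$, let $\partial S$ be the set of edges leaving $S$, oriented outwards. By \eqref{eq:mean}, applied to $\phi$ and to $h$, every $v\in I$ satisfies
\[
\sum_{w\sim v}U(x_{vw}-\delta)=0=\sum_{w\sim v}U(x_{vw}-y_{vw}).
\]
Sum both equations over $v\in S$ and subtract. Since $U$ is odd, the result is
\begin{equation}\label{eq:cut}
\sum_{e\in\partial S}J_e=\sum_{e\in E(S)}\lambda_e,
\end{equation}
where
\[
J_e:=U(x_e-\delta)-U(x_e-y_e),\qquad \lambda_e:=U(x_e+\delta)-U(x_e-\delta).
\]
Note that $\lambda_e$ is positive and does not depend on the orientation of $e$. If $y_e\ge0$, then $J_e\ge-\lambda_e$. If $y_e\ge2\delta$, then $J_e\ge U(x_e-y_e/2)-U(x_e-y_e)$. Thus \eqref{eq:U} gives
\begin{equation}\label{eq:terms}
\lambda_e\lesssim\delta(|x_e|+\delta)^{q-1},
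\qquad
J_e\gtrsim y_e(|x_e|+y_e)^{q-1}\ \text{ when }y_e\ge2\delta .
\end{equation}

\subsection{Estimate of the barrier height for \texorpdfstring{$p\in(1,2]$}{1<p<=2}}

\begin{proof}[Proof of Proposition~\ref{prop:height}\,(a)]
Here $q\le1$. Put $\mu:=nD\delta^q$. We first show that every edge $e=(v,w)$ with $y_e>0$ satisfies
\begin{equation}\label{eq:edge}
y_e(|x_e|+y_e)^{q-1}\lesssim\mu .
\end{equation}
If $y_e<2\delta$, the left side is at most $(2\delta)^q$. Otherwise $g(v)\ge2\delta$, and we apply \eqref{eq:cut} to $S:=\{g\ge g(v)\}\subseteq I$, noting that $e\in\partial S$. An edge $e'\in\partial S$ ending in $B$ has $y_{e'}\ge2\delta$, so $J_{e'}\ge0$. An edge $e'\in\partial S$ ending in $I$ has $J_{e'}\ge-\lambda_{e'}$. Hence $J_e\le\sum_{e'\in E(I)}\lambda_{e'}\lesssim\mu$, and \eqref{eq:edge} follows from \eqref{eq:terms}.

Every $v\in I$ has a neighbor $w$ with $\phi(w)\le m_v(\phi)<\phi(v)$. So from a maximum point of $g$ there is a path $\Gamma$ to $B$, with at most $n$ edges, along which $\phi$ strictly decreases. It satisfies
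\[
\sum_{e\in\Gamma}y_e=\|g\|_\infty,\qquad \sum_{e\in\Gamma}x_e\le1+\|g\|_\infty .
\]
Separating the cases $y_e\le x_e$ and $y_e>x_e$ in \eqref{eq:edge}, we get $y_e\lesssim\mu x_e^{1-q}+\mu^{1/q}$ on $\Gamma$. Sum over $\Gamma$ and use the concavity of $x^{1-q}$. With $\kappa:=n^q\mu=n^pD\delta^q\le1$, this gives
\[
\|g\|_\infty\lesssim\kappa(1+\|g\|_\infty)^{1-q}+\kappa^{1/q}\le2\kappa+\kappa\|g\|_\infty .
\]
For small $\kappa$, the last term can be absorbed into the left side.
\end{proof}

\subsection{Estimate of the barrier height for \texorpdfstring{$p\in(2,\infty)$}{p>2}}

The next lemma and its proof are extracted from \cite[Lemma~3.8]{GPZ}.

\begin{lem}\label{lem:bottleneck}
If $p>2$ and $S\subseteq I$, then
\[
\sum_{e\in E(S)}|x_e|^{q-1}\le2nD^{\theta_p}\sum_{e\in\partial S}|x_e|^{q-1}.
\]
\end{lem}
\begin{proof}
Label the vertices of $S$ by $1,\ldots,|S|$ so that $\phi$ is non-decreasing, and write the edges of $E(S)$ as $ij$ with $i<j$. Let $Q:=\sum_{e\in\partial S}|x_e|^q$. Summing $\Delta_p\phi\le0$ over $\{1,\ldots,r\}$ gives $\sum_{ij:\,i\le r<j}|x_{ij}|^q\le Q$. Summing this over $r$ gives
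\[
\sum_{ij}(j-i)|x_{ij}|^q\le nQ .
\]
Let $d_i$ be the number of neighbors $j>i$ of $i$ in $S$. Over these neighbors, $j-i$ has average at least $d_i/2$, and $|x_{ij}|$ is non-decreasing in $j$. Chebyshev's sum inequality therefore yields $\sum_{ij}d_i|x_{ij}|^q\le2nQ$. By H\"older's inequality,
\[
\sum_{ij}|x_{ij}|^{q-1}\le(2nQ)^{1-1/q}\Bigl(\sum_{i:\,d_i>0}d_i^{\,2-q}\Bigr)^{1/q}.
\]
The last sum is at most $n$ if $q\ge2$. If $q<2$, it is at most $nD^{2-q}$ by concavity, since $\sum_id_i\le nD$. In both cases it is at most $nD^{q\theta_p}$. Finally, $Q^{1-1/q}\le\sum_{e\in\partial S}|x_e|^{q-1}$ by subadditivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}\,(b)]
Put $R:=nD^{\theta_p}\delta$. Since $D\le n$ and $q\theta_p=\max\{2-q,0\}$, we have $nD\delta^q\le R^q$. The function $g$ takes the value $0$ and at most $n$ other values. So it suffices to show that $\gamma\lesssim R$ whenever $s<s+\gamma$ are consecutive values of $g$. We may assume $\gamma\ge2\delta$.

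Let $S:=\{g>s\}\subseteq I$ and $Z:=\sum_{e\in\partial S}|x_e|^{q-1}$. The set $\partial S$ is nonempty, and $y_e\ge\gamma$ on it. By \eqref{eq:cut}, \eqref{eq:terms} and Lemma~\ref{lem:bottleneck},
\[
\gamma Z+\gamma^q\lesssim\delta\sum_{e\in E(S)}|x_e|^{q-1}+nD\delta^q\lesssim RZ+R^q .
\]
If $\gamma\ge R$, the left side is at least $(\gamma/R)(RZ+R^q)$. Hence $\gamma\lesssim R$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}: upper bounds}

Let $T_k$ be the first time at which $f_t\le h+2^{-k}$, so that $T_0=0$. By Claim~\ref{cl:compare}(a), this inequality persists after time $T_k$. For $k\ge1$, put $\eta:=2^{-k}$ and
\[
\delta:=\begin{cases}c\,\bigl(\eta/(n^pD)\bigr)^{1/q}&p\le2,\\ c\,\eta/(n^2D^{\theta_p})&p>2.\end{cases}
\]
If $c\in(0,1)$ is small enough in terms of $p$, Claim~\ref{cl:exist} and Proposition~\ref{prop:height} provide a $\delta$-barrier with $\phi+\delta\le h+\eta$. Apply Proposition~\ref{prop:descent} with $M=2\eta$ to the process restarted at $T_{k-1}$. Since $\eta/\delta\ge n^2\ge\log(2|I|)$,
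\[
\E[T_k-T_{k-1}]\lesssim\frac{n\eta}{\delta}\lesssim F_*(n,p,D)^{-1}\cdot
\begin{cases}2^{k\frac{2-p}{p-1}}&p<2,\\ 1&p\ge2.\end{cases}
\]
Summing over $k\le\lceil\log_2(1/\epsilon)\rceil$ gives the bounds in (a) and (b) for the time after which $f_t\le h+\epsilon$. The same bounds apply to the process $1-f_t$, whose harmonic extension is $1-h$. As $\tau_p(\epsilon)$ is at most the sum of these two times, (a) and (b) follow. \qed

\section{Proof of Theorem~\ref{th:main}: lower bounds}

Let $N$ be large in terms of $p$, and put $L:=\lfloor N/12\rfloor$. The update sequence is now arbitrary.

\subsection{A joint lower bound in \texorpdfstring{$N$, $D$ and $\epsilon$ for $p\in(1,2]$}{N, D and epsilon for 1<p<=2}}

Let $d:=\lfloor D/2\rfloor$. Take a path $z_{-L},\ldots,z_L$, whose endpoints form $B$. Add a complete bipartite graph with parts $A$ and $W$ of sizes $d$ and $2L$, and join $z_0$ to every vertex of $A$. Then $|V|=4L+1+d\le N$ and $|E|=2L+d+2Ld\le d|V|$, so $D_G\le D$.

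Set $f_0(z_{-L})=0$, $f_0(z_L)=1-2\epsilon$, and $f_0=1$ on $I$. Then $h$ is linear on the path and equals $\frac12-\epsilon$ on $\{z_0\}\cup A\cup W$. Define $\mu,a,\gamma>0$ by
\[
\mu:=L^{-q}\bigl(U(\tfrac12+\epsilon)-U(\tfrac12-3\epsilon)\bigr),\qquad da^q=dL\gamma^q=\mu .
\]
By \eqref{eq:U}, $\mu\lesssim\epsilon L^{-q}$. For $s\le\frac12+\epsilon$, let $\psi_s$ equal $s$ on $A\cup W$, equal $s-a$ at $z_0$, agree with $f_0$ on $B$, and be linear on each half of the path. These functions are non-decreasing in $s$, and $f_0\ge\psi_{1/2+\epsilon}$.

\begin{claim}\label{cl:block}
Let $s+\gamma\le\frac12+\epsilon$. If $f_t\ge\psi_{s+\gamma}$, then $f_{t'}\ge\psi_s$ for $t\le t'\le t+L$.
\end{claim}
\begin{proof}
The set $F:=W\setminus\{v_{t+1},\ldots,v_{t+L}\}$ has at least $L$ elements, and $f_t\ge\psi:=\psi_s+\gamma\mathbf 1_F$. By Claim~\ref{cl:compare}(a), it is enough to check that $\Delta_p\psi\ge0$ on $I\setminus F$. At $z_0$, the edges to $A$ contribute $da^q=\mu$, and the two path edges contribute
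\[
L^{-q}\bigl(U(a-s)+U(1-2\epsilon+a-s)\bigr)\ge-\mu .
\]
On $A$ we have $\Delta_p\psi=|F|\gamma^q-a^q\ge0$. At all other vertices of $I\setminus F$ we have $\Delta_p\psi=0$.
\end{proof}

Apply the claim $k:=\lceil\epsilon/\gamma\rceil-1$ times. For all $t\le kL$ it gives, on $W$,
\[
f_t\ge\tfrac12+\epsilon-k\gamma>\tfrac12=h+\epsilon .
\]
Now $\epsilon/\gamma\gtrsim L(Ld)^{1/q}\epsilon^{1-1/q}$. In particular $\epsilon/\gamma\ge2$ for large $N$, uniformly in $\epsilon$ and $D$. Hence
\[
\tau_p(\epsilon)>kL\ge\frac{L\epsilon}{2\gamma}\gtrsim N^2(ND)^{1/q}\epsilon^{-\frac{2-p}{p-1}} .
\]
This proves (c), and also (d) for $p=2$. \qed

\subsection{A lower bound in \texorpdfstring{$N$ and $D$ for $p\in(2,\infty)$}{N and D for p>2}}

Let $d:=\lfloor\min\{D,L\}/2\rfloor$ if $p<3$, and $d:=1$ if $p\ge3$. In both cases $d^{2/q-1}\asymp D^{\theta_p}$. Put $k:=\lfloor L/d\rfloor\ge2$. Take disjoint layers $A_0,\ldots,A_{10L}$, where $|A_j|=d$ for $L<j\le L+k$ and $|A_j|=1$ otherwise. Join two vertices when they lie in consecutive layers. Then $|V|\le11L+1\le N$, and every degree is at most $2d\le D$. The boundary is $A_0\cup A_{10L}$, with values $0$ and $1$, respectively.

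For $1\le j\le10L$, put $\ell_j:=(|A_{j-1}||A_j|)^{-1/q}\le1$. We have $\ell_j=1$ unless $L<j\le L+k+1$, so $\Lambda:=\sum_j\ell_j$ lies in $[8L,10L]$. Define the \emph{slopes} of a profile $f$ by
\[
s_j(f):=\frac1{\ell_j}\Bigl(\min_{A_j}f-\min_{A_{j-1}}f\Bigr).
\]
If $v$ minimizes $f$ on an interior layer $A_j$, then
\begin{equation}\label{eq:slopes}
|A_j|\,\Delta_pf(v)\ge U(s_{j+1}(f))-U(s_j(f)),
\end{equation}
with equality when $f$ is constant on each layer. In particular, $h=(\ell_1+\cdots+\ell_j)/\Lambda$ on $A_j$. We start from
\[
f_0:=\min\{9h,\ (8+h)/9\},
\]
which takes values in $[0,1]$ and agrees with $h$ on $B$. Its slopes are non-increasing in $j$ and lie between $1/(9\Lambda)$ and $9/\Lambda$. Thus $f_0$ is superharmonic in $I$, and
\begin{equation}\label{eq:budget}
\en_p(f_0)=\sum_j\ell_js_j(f_0)^p\lesssim L^{-q}.
\end{equation}
By Claim~\ref{cl:compare}(b), each $f_t$ is superharmonic in $I$ and $f_t\le f_0$. By \eqref{eq:slopes}, its slopes are non-increasing in $j$. Therefore, for all $j$ and $t$,
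\begin{equation}\label{eq:steep}
s_j(f_t)\ge s_{10L}(f_t)\ge s_{10L}(f_0)\ge\frac1{9\Lambda}.
\end{equation}

Let $X$ be the union of the layers $A_j$ with $L<j<L+k$, so that $|X|=(k-1)d\ge L/4$. Put $r_t:=f_{t-1}(v_t)-f_t(v_t)\ge0$ if $v_t\in X$, and $r_t:=0$ otherwise.

\begin{claim}\label{cl:dissipation}
For every $t\ge1$, we have $\en_p(f_{t-1})-\en_p(f_t)\gtrsim d^{2/q-1}L^{1-q}\,r_t^2$.
\end{claim}
\begin{proof}
Updates never increase the energy, so we may assume $v_t\in A_j\subseteq X$. All vertices of $A_j$ have the same neighbors, and hence the same $p$-mean $y:=f_t(v_t)$. Since $f_t$ is superharmonic, $y=\min_{A_j}f_t$. By \eqref{eq:steep}, each of the $d$ vertices $w\in A_{j+1}$ satisfies $f_t(w)-y\gtrsim d^{-2/q}/L$. By \eqref{eq:mean}, the energy drop equals
\[
p\int_0^{r_t}\sum_{w\sim v_t}\bigl[U(y-f_t(w)+u)-U(y-f_t(w))\bigr]\,du .
\]
Every summand is non-negative. Keeping those with $w\in A_{j+1}$ and applying \eqref{eq:U}, we find that the drop is $\gtrsim d\,(d^{-2/q}/L)^{q-1}r_t^2$.
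\end{proof}

The claim and \eqref{eq:budget} give $\sum_tr_t^2\lesssim d^{1-2/q}/L$. On $X$ we have $\frac1{10}\le h\le\frac14$, so $f_0\ge\frac9{10}$ there. If $\|f_T-h\|_\infty\le\frac12$, then $f_T\le\frac34$ on $X$, whence $\sum_{t\le T}r_t\gtrsim L$. By the Cauchy--Schwarz inequality,
\[
L^2\lesssim T\sum_{t\le T}r_t^2\lesssim\frac{T\,d^{1-2/q}}{L}.
\]
Thus $T\gtrsim L^3d^{2/q-1}\asymp N^3D^{\theta_p}$. This proves (d) for $p>2$ and completes the proof of Theorem~\ref{th:main}. \qed

\section{Open questions}

Proposition~\ref{prop:descent} also bears on the search for graph-dependent bounds proposed in \cite[Section~6]{GPZ}. For $p=2$, the function $h+\delta H$ is a $\delta$-barrier, where $H(v)$ is the mean time for simple random walk from $v$ to hit $B$. Let $t_B:=\max_vH(v)$. Taking $M=1$ and $\delta=1/(4t_B)$, and applying the proposition to $f_t$ and $1-f_t$, gives
\[
\E[\tau_2(1/2)]\lesssim|I|\bigl(t_B+\log(2|I|)\bigr).
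\]
For the worst initial profile, this matches the lower bound in \cite[Proposition~1.6]{GPZ}. We do not know whether barriers give the right order for other $p$.

\begin{question}
Given $G$, $B$ and $p\ne2$, let $\delta_*$ be the supremum of those $\delta$ for which every choice of boundary values in $[0,1]$ admits a $\delta$-barrier with $\phi\le h+\frac14$. Is
\[
\sup_{f_0:V\to[0,1]}\E[\tau_p(1/2)]\asymp|I|\bigl(\delta_*^{-1}+\log(2|I|)\bigr)\,?
\]
\end{question}

\end{document}
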